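# Exact Ground States and Excitation Gaps of Net Spin Models with Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fully frustrated net spin models on periodic ladders and double layers have only two kinds of ground state, for any spin $S$ and in any dimension. The key is an inequality between Heisenberg antiferromagnets of different spin. We also obtain the exact gap in the entire dimer phase, for every spin, width and dimension. The lowest excitation occupies one site, one bond or one plaquette. Together with published cluster energies, this places the dimensional crossover of the spin-1/2 model at width three.

---

Frustration can make a product of singlets an exact ground state, as in the Majumdar-Ghosh chain [1] and the Shastry-Sutherland lattice [2]. In fully frustrated ladders the total spin of every dimer is conserved as well [3]. Lin and Shen [4] studied such models on spin-1/2 double layers of width $L$, which they called net spin models. By comparing selected eigenstates they found a transition from the dimer state to the spin-1 antiferromagnet and proposed formulas for the gap. They left open whether the spectrum becomes two-dimensional in character at $L=3$. Lin, Shen and Shik [5] extended the discussion to spin $S$, and used spin-wave energies to argue that the dimer spins jump directly from $0$ to $2S$. Numerical work has since located the spin-1/2 transitions and many bound states accurately [6,7]. Chandra and Surendran [8] proved for every $S$ that the dimer state is the ground state when $J_1>zJ_2$, where $z$ is the coordination number. On the square lattice this requires $J_1>4J_2$, while the spin-1/2 transition lies at $2.3279J_2$ [7]. To our knowledge, neither the direct jump for general $S$ nor the value of the gap up to the transition has been proved.

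This Letter proves both, by controlling all sectors of the Hilbert space at once. The proofs need no knowledge of the critical coupling. They confirm the gaps proposed in Refs. [4,5] for the ladder and the double layer. For $L=2$ and $S=1/2$ they reveal a four-triplet state that lies below the excitations considered there. Numerical input enters the argument only for the spin-1/2 crossover at $L=3$, where we use two published energies.

Each of the $N$ sites $x$ of a lattice $\Lambda$ carries two spins $\mathbf S_x,\mathbf S'_x$ of length $S$. The Hamiltonian is

$$
H=2J_1\sum_x \mathbf S_x\cdot\mathbf S'_x+2\sum_{\langle xy\rangle}\Big[J_2(\mathbf S_x\cdot\mathbf S_y+\mathbf S'_x\cdot\mathbf S'_y)+J_3\,\mathbf S'_x\cdot\mathbf S_y+J_4\,\mathbf S_x\cdot\mathbf S'_y\Big]. \tag{1}
$$

We take $J_3=J_4=J_2>0$, and return to unequal couplings at the end. With $\boldsymbol\sigma_x=\mathbf S_x+\mathbf S'_x$ and $\mu=J_1/J_2$,

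$$
H=E_D+2J_2\Big[\frac{\mu}{2}\sum_x\boldsymbol\sigma_x^2+\sum_{\langle xy\rangle}\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y\Big], \tag{2}
$$

where $E_D=-2J_1NS(S+1)$ is the energy of the product $\psi_D$ of dimer singlets.

The dimer spins $n_x\in\{0,1,\dots,2S\}$ are conserved. We call $\mathbf n=(n_x)$ a pattern, and call $x$ excited if $n_x>0$. Let $E(\mathbf n)$ be the lowest eigenvalue of $\sum\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y$ for this pattern. The lowest level in the sector is $E_D+2J_2F(\mathbf n)$, with

$$
F(\mathbf n)=\mu W(\mathbf n)+E(\mathbf n),\qquad W(\mathbf n)=\tfrac12\sum_x n_x(n_x+1). \tag{3}
$$

For the uniform pattern $n_x=n$ we write $E_\Lambda(n)$. This is the ground state energy of the spin-$n$ Heisenberg antiferromagnet on $\Lambda$.

We need two known tools. The first is Anderson's star bound [9]. If $\boldsymbol\sigma$ has spin $n$ and an independent angular momentum $\mathbf h$ has spin $j$, then

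$$
\boldsymbol\sigma\cdot\mathbf h\ge -n(j+1). \tag{4}
$$

We apply it with $\mathbf h_x$, the sum of the spins adjacent to $x$, and use the Néel state for an upper bound. On a $z$-regular bipartite graph this gives

$$
E_\Lambda(n)=-\tfrac12Nz\,n(n+a),\qquad 0\le a\le 1/z, \tag{5}
$$

where $a$ depends on $n$ and $\Lambda$.

The second tool is reflection positivity in the form of Kennedy, Lieb and Shastry [10] and Schupp [11]. Suppose a reflection exchanges two halves of the lattice, and every bond between the halves joins a site to its mirror image. Let $\mathbf n^+$ and $\mathbf n^-$ be the symmetric patterns that agree with $\mathbf n$ on the first and second half, respectively. Then

$$
F(\mathbf n)\ge\tfrac12\big[F(\mathbf n^+)+F(\mathbf n^-)\big], \tag{6}
$$

and likewise for $E$.

To recall why, rotate the spins of one half by $\pi$ about the second spin axis. The coupling between the halves becomes $-\sum_iA_i\otimes B_i$, where $A_i,B_i$ run over the real matrices $\sigma^1,i\sigma^2,\sigma^3$ of mirror sites. Take a real ground state, with Schmidt decomposition $\sum_\alpha\rho_\alpha u_\alpha\otimes v_\alpha$. Its coupling energy is

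$$
-\sum_{i,\alpha,\beta}\rho_\alpha\rho_\beta(A_i)_{\alpha\beta}(B_i)_{\alpha\beta}\ \ge\ -\tfrac12\sum_{i,\alpha,\beta}\rho_\alpha\rho_\beta\big[(A_i)_{\alpha\beta}^2+(B_i)_{\alpha\beta}^2\big].
$$

The energy inside each half depends only on its reduced density matrix. The total is therefore at least the mean energy of the trial states $\sum\rho_\alpha u_\alpha\otimes u_\alpha$ and $\sum\rho_\alpha v_\alpha\otimes v_\alpha$ for $\mathbf n^\pm$. Since $W(\mathbf n)$ is the mean of $W(\mathbf n^\pm)$, Eq. (6) follows. In particular, if $\mathbf n$ minimizes $F$ in a class that contains $\mathbf n^\pm$, then both $\mathbf n^\pm$ are minimizers.

We begin with the ground state. Let $\Lambda$ be a product of even rings with $z\ge2$, where a ring of length two means a single bond. This covers the periodic models with $L=1$ and $L=2$, even tubes, and double layers in every dimension.

**(A)** *For any $S$, define*

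$$
\mu_c(\Lambda)=-\frac{E_\Lambda(2S)}{NS(2S+1)}. \tag{7}
$$

*For $\mu>\mu_c(\Lambda)$ the unique ground state is $\psi_D$. For $\mu<\mu_c(\Lambda)$ the unique ground state is that of the spin-$2S$ antiferromagnet.*

The main difficulty is to exclude intermediate dimer spins. The bounds (5) leave a relative uncertainty of order $1/n$, whereas the critical couplings for consecutive $n$ differ only at order $1/n^2$. We therefore compare the two Hamiltonians directly.

**(B)** *On every finite $z$-regular bipartite graph with $z\ge2$, and for every integer $n\ge1$,*

$$
\frac{E_\Lambda(n+1)}{(n+1)(n+2)}\le\frac{E_\Lambda(n)}{n(n+1)}. \tag{8}
$$

To prove (B), we may assume that $\Lambda$ is connected. Let $a$ be the number in Eq. (5) for spin $n$, so that the right side of Eq. (8) is $-\frac12Nz(n+a)/(n+1)$. The Néel state of spin $n+1$ bounds the left side by $-\frac12Nz(n+1)/(n+2)$. This proves Eq. (8) when $a\le1/(n+2)$.

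For $z=2$ the graph is an even ring, and we use instead the valence-bond solid of spin $m=n+1$ [12]. In terms of coherent-state unit vectors $\boldsymbol\Omega_x$, its weight is $\prod q_{xy}^m$ with $q_{xy}=(1-\boldsymbol\Omega_x\cdot\boldsymbol\Omega_y)/2$. Its bond energy is $(m+1)^2\langle 1-2q_{xy}\rangle$ [12].

Reverse $\boldsymbol\Omega$ on one sublattice, so that $q$ becomes the squared overlap of two unit spinors. By Wick's theorem, the convolution of $q^k$ with $q^m$ on the sphere is a positive multiple of $\sum_i\binom ki\binom mi q^i$. Integrating out the rest of the ring thus leaves, for one bond, a density on $0\le q\le1$ that is a positive combination of powers $q^k$ with $k\ge m$. Hence $\langle q\rangle\ge(m+1)/(m+2)$, and the bond energy is at most $-m(m+1)^2/(m+2)$. This proves Eq. (8) on rings when $a\le2/(n+3)$. It remains to treat

$$
a>\frac1{n+2}\quad(z\ge3),\qquad\qquad a>\frac2{n+3}\quad(z=2). \tag{9}
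$$

By König's theorem the bonds split into $z$ perfect matchings. Fix one of them, let $\bar x$ be the partner of $x$, and put $\mathbf K_x=\boldsymbol\sigma_x+\boldsymbol\sigma_{\bar x}$ and $\mathbf D_x=\boldsymbol\sigma_x-\boldsymbol\sigma_{\bar x}$. A pair of spins $n$ has one multiplet for each total spin $\ell=0,\dots,2n$. The operator $\mathbf D_x$ connects only adjacent multiplets, with the standard matrix elements

$$
\langle\ell,k|D^3|\ell-1,k\rangle=\sqrt{(2n+1)^2-\ell^2}\,\sqrt{\frac{\ell^2-k^2}{4\ell^2-1}}.
$$

By the Wigner-Eckart theorem,

$$
\mathbf D_x=\sum_{\ell=1}^{2n}\sqrt{(2n+1)^2-\ell^2}\;\mathbf U_\ell, \tag{10}
$$

where $\mathbf U_\ell$ is Hermitian, connects the multiplets $\ell-1$ and $\ell$, and does not depend on $n$. Replacing $n$ by $n+1$ multiplies the coefficient of $\mathbf U_\ell$ by a factor that increases with $\ell$. The factor is therefore at least its value at $\ell=1$, which is $1/t$ with $t=\sqrt{n/(n+2)}$.

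Restrict the spin-$(n+1)$ Hamiltonian to states in which every pair has $\ell\le2n$. This cannot lower its lowest eigenvalue, and it identifies the Hilbert space with that of the spin-$n$ model. A matched bond contributes $\frac12\mathbf K^2-(n+1)(n+2)$. Every other bond couples two different pairs through $\frac14(\mathbf K_x+\mathbf D_x)\cdot(\mathbf K_y+\mathbf D_y)$.

Now regard the coefficient of each $\mathbf U_\ell$ on each pair as an independent parameter. The Hamiltonian is affine in any one parameter, so its lowest eigenvalue is concave in that parameter. The eigenvalue is also even in it. Indeed, changing the sign of all multiplets with spin at least $\ell$ on that pair reverses $\mathbf U_\ell$, and leaves $\mathbf K$ and the other $\mathbf U$'s unchanged. Consequently, reducing a positive coefficient cannot lower the lowest eigenvalue.

We reduce the coefficients one at a time to $1/t$ times their spin-$n$ values, and multiply the Hamiltonian by $t^2$. With $\eta=1-t$, we find that $t^2E_\Lambda(n+1)$ is at most the lowest eigenvalue of the spin-$n$ operator

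$$
\tilde H=\sum_{\rm pairs}\Big[\frac{t^2}{2}\mathbf K^2-n(n+1)\Big]+{\sum_{\langle xy\rangle}}'\Big(\boldsymbol\sigma_x-\frac\eta2\mathbf K_x\Big)\cdot\Big(\boldsymbol\sigma_y-\frac\eta2\mathbf K_y\Big). \tag{11}
$$

The prime omits matched bonds. Equation (8) is the statement $t^2E_\Lambda(n+1)\le E_\Lambda(n)$, so we evaluate $\tilde H$ in a ground state of the spin-$n$ antiferromagnet $H_n$.

Put $P=\sum_{\rm pairs}\mathbf K^2$. We have $\sum_x\mathbf K_x\cdot\boldsymbol\sigma_{\bar x}=P$. Also $\sum'\mathbf K_x\cdot\mathbf K_y\le(z-1)P$, because $2\mathbf K_x\cdot\mathbf K_y\le\mathbf K_x^2+\mathbf K_y^2$. Expanding Eq. (11) then gives

$$
\tilde H-H_n\le-\frac\eta2\Big[P+\sum_x\mathbf K_x\cdot\mathbf h_x-\frac{z+1}{2}\,\eta P\Big]. \tag{12}
$$

Average over the $z$ matchings, which replaces $\boldsymbol\sigma_{\bar x}$ by $\mathbf h_x/z$. By Eq. (5), the expectation values become

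$$
\langle P\rangle=Nn(1-a),\qquad \sum_x\langle\mathbf K_x\cdot\mathbf h_x\rangle=-Nzn(n+a)+\frac1z\sum_x\langle\mathbf h_x^2\rangle .
$$

Let $\bar j$ be the spin of $\mathbf h_x$, averaged over the state and the sites. Equation (4) gives $\bar j\ge z(n+a)-1\ge0$. By convexity the mean of $\mathbf h_x^2$ is at least $\bar j(\bar j+1)$, so the last term above is at least $N(n+a)[z(n+a)-1]$. The averaged bracket in Eq. (12) is therefore nonnegative provided that

$$
a\big[(z-1)n+za-1\big]\ge\frac{z+1}{2}\,\eta\,n(1-a). \tag{13}
$$

The left side increases with $a$ and the right side decreases, so it suffices to check the endpoints in Eq. (9). With $u=1/(n+1)$ we have $t=(1-u)/\sqrt{1-u^2}\ge(1-u)(1+u^2/2)$. Hence

$$
n(n+1)\eta\le n-\frac{n^2}{2(n+1)^2}. \tag{14}
$$

At $a=1/(n+2)$, Eq. (13) reads

$$
(z-1)n-1+\frac z{n+2}\ge\frac{z+1}{2}\,n(n+1)\eta .
$$

The difference of the two sides increases with $z$. At $z=3$, Eq. (14) reduces the inequality to $3(n+1)^2\ge(2n+1)(n+2)$, which holds. For $z=2$ and $a=2/(n+3)$, Eq. (13) reads

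$$
2(n-1)+\frac8{n+3}\ge\frac32\,n(n+1)\eta .
$$

The right side is at most $3n/2$, and the left side exceeds $3n/2$ by $(n^2-n+4)/(2n+6)>0$. This completes the proof of (B).

To deduce (A), we use the familiar chessboard argument [13]. Suppose a minimizer of $F$ has $r$ identical consecutive slices along a ring of length $M$. Reflecting at the end of this run produces a minimizer with $\min(2r,M)$ identical slices. Constancy along the other directions is preserved. Repeating this in every direction shows that some minimizer is uniform.

At $\mu=\mu_c(\Lambda)$, (B) gives $F\ge0$ for all uniform patterns, with equality for $n=0$ and $n=2S$. Hence $F\ge0$ for all patterns. Changing $\mu$ adds $[\mu-\mu_c(\Lambda)]W$, and $W$ is smallest only for $n_x\equiv0$ and largest only for $n_x\equiv2S$. In the latter sector the ground state is unique by the Lieb-Mattis theorem [14]. This proves (A).

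We now come to the excitations, with open boundaries as in Ref. [4]. Let $\Gamma$ be an infinite strip of width $L$, or the lattice $\mathbb Z^d$ with $d\ge2$. Define

$$
\mu_c=\frac{J_{1c}}{J_2}=\sup_{\mathbf n\ne0}\frac{-E(\mathbf n)}{W(\mathbf n)}, \tag{15}
$$

where the supremum is over patterns on $\Gamma$ with finitely many excited sites. This is the true boundary of the dimer phase, since $\psi_D$ is a ground state on every finite part of $\Gamma$ exactly when $J_1\ge J_{1c}$. For $L=1$, $L=2$ and $\mathbb Z^d$ it equals the infinite-volume limit of Eq. (7). Indeed, every finite pattern fits into a large periodic lattice, and uniform patterns on large boxes approach that limit. The Néel state gives

$$
\mu_c\ge d\ \ \text{on }\mathbb Z^d,\qquad\qquad \mu_c\ge2\ \ \text{for }L\ge2,\ S\ge1. \tag{16}
$$

The first bound uses $n=1$, and the second uses $n=2$ on two legs.

**(C)** *Let $\Lambda$ be an $M\times L$ part of the strip with $M\ge2$, or a box in $\mathbb Z^d$ with all sides at least two. For any $S$ and every $J_1\ge J_{1c}$, the unique ground state is $\psi_D$. The gap $\Delta$ is positive, independent of the size, and given as follows.*

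- **Region I**, $J_1\ge2J_2$. *Here $\Delta=2J_1$, attained by a single triplet.*
- **Region IIa**, $J_1<2J_2$ *and* $L=1$. *Here $\Delta=4J_1-4J_2$, attained by two adjacent triplets bound into a singlet.*
- **Region IIb**, $J_1<2J_2$ *and* $L\ge2$. *Here $\Delta=8J_1-12J_2$, attained by four triplets on a plaquette bound into a singlet.*

*For $J_1>J_{1c}$ and $J_1\ne2J_2$, these states span the first excited level. For $J_1>\max(J_{1c},2J_2)$, the second excited level lies exactly $4J_1-4J_2$ above $E_D$ and consists of one singlet per bond.*

To prove this, first fix $\mu>\mu_c$. A pattern with one excited site has $F=\mu$ for a triplet and $F\ge3\mu$ otherwise. Call a finite pattern on $\Gamma$ a droplet if it has at least two excited sites. Two adjacent triplets form a droplet with $F=2\mu-2$. We determine all droplets that minimize $F$.

By Eq. (15), $F\ge(\mu-\mu_c)W$. Minimal droplets therefore exist and have boundedly many excited sites. They are also connected. Each component contributes a positive amount to $F$, and a droplet made only of isolated sites has $F\ge2\mu$. Their extent is thus bounded.

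Choose an infinite direction of $\Gamma$, and a minimal droplet whose extent $w$ in that direction is as large as possible. Suppose that $w\ge3$, and reflect in the plane between its first and second layers. Both sides contain excited sites, so both reflected patterns are droplets. By Eq. (6) both are minimal. One of them has extent $2w-2>w$, a contradiction. Hence every minimal droplet has extent at most two in each infinite direction.

On a strip with $L\ge2$, a minimal droplet thus lies in two adjacent columns. Turned through a right angle, it lies in two adjacent rows and still fits in the strip. It is again minimal, so its other extent is at most two as well. In all cases, every minimal droplet lies in a unit cube, of dimension one for $L=1$, two for $L\ge2$, and $d$ for $\mathbb Z^d$.

Take any excited site $x$ of a minimal droplet and go through the directions of this cube in turn. Whenever the current extent is two, reflect the half that contains $x$. Each step gives a minimal droplet inside the same cube. We end with the constant value $n=n_x$ on a face of dimension $k\ge1$. Moreover, $k$ is at least the number of excited neighbors of $x$, since such a neighbor survives the reflections in all other directions. For this final pattern, direct addition of angular momenta and Eq. (5) give

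$$
F=(\mu-1)\,n(n+1)\quad(k=1),\qquad\qquad F\ge2^{k-1}n\big[(\mu-k)n+\mu-1\big]\quad(k\ge2). \tag{17}
$$

Two adjacent triplets show that $\mu_c\ge1$, so $\mu>1$. There are three cases.

(1) For $L=1$ only $k=1$ occurs, and Eq. (17) forces $n_x=1$. The minimal droplets are the adjacent pairs of triplets.

(2) Let $\mu>2$. Then $\mu>k$, using Eq. (16) in the case of $\mathbb Z^d$. For $k\ge2$, Eq. (17) gives $F\ge2(2\mu-k-1)>2\mu-2$, which is not minimal. So every excited site has $n_x=1$ and only one excited neighbor. Again the minimal droplets are the adjacent pairs of triplets.

(3) In the remaining case $\mu\le2$, and Eq. (16) shows that $\Gamma$ is a strip with $L\ge2$ and $S=1/2$. The connected droplets in a square have two, three or four triplets, with

$$
F=2\mu-2,\qquad 3\mu-3,\qquad 4\mu-6 .
$$

The plaquette is minimal, and it is the only minimizer when $\mu<2$.

The bond and the plaquette each have a nondegenerate singlet ground state. Every pattern on $\Lambda$ is also a pattern on $\Gamma$, and the minimizers fit in $\Lambda$. Comparison with the single triplet now gives (C) for $\mu>\mu_c$, and the gap formulas extend to $\mu_c$ by continuity.

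It remains to check that $\Delta>0$ at $\mu_c$. Place two such bonds, or two such plaquettes, side by side, each in its singlet ground state. The coupling between them has zero mean but does not annihilate the product state, so the true energy is strictly lower. Thus $\mu_c>1$ for $L=1$ and $\mu_c>3/2$ otherwise, which completes the proof.

For double layers with $d\ge2$, Eq. (16) shows that $\Delta=2J_1$ throughout the dimer phase. For strips, a singlet region exists exactly when $\mu_c<2$, and we can now decide when this happens.

For $L=1$, Eqs. (5) and (7) give $\mu_c\le(4S+1)/(2S+1)<2$, so Region IIa is present for every spin. For $S\ge1$, Eq. (16) excludes Region IIb, and the crossover occurs already at $L=2$.

For $S=1/2$ and $L=2$, write the spin-1 ladder as a sum of stars centered on one sublattice, one for each rung. By Eq. (4) each star is at least $-4$, with equality only if its three outer spins are in a symmetric state. Stars on adjacent rungs share two outer spins. If both were minimal, all four outer spins would be symmetric under permutations. Each star would then have expectation value at least $\frac34(-5)>-4$, a contradiction.

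Two adjacent stars therefore sum to at least $-8+\delta$ for a fixed $\delta>0$, and Eq. (7) gives $\mu_c\le2-\delta/4$. So Region IIb is present at $L=2$. Its gap $8J_1-12J_2$ is strictly smaller than the value $4J_1-4J_2$ suggested by the analogy with $L=1$ in Ref. [4].

For $S=1/2$ and $L=3$, let $f(M)$ be the ground state energy of the open $3\times M$ spin-1 cluster. Cutting a cluster of length $2k$ after $k-1$ columns gives Schupp's inequality [11],

$$
2f(2k)\ge f(2k-2)+f(2k+2).
$$

The increments $f(2k+2)-f(2k)$ thus never increase, and Eq. (15) yields $\mu_c\ge[f(2)-f(4)]/6$. Table II of Ref. [4] lists the energies per site as $-1.61633441$ for $3\times2$ and $-1.80819446$ for $3\times4$. With these values,

$$
\mu_c\ge2(1.80819446)-1.61633441=2.0000545\ldots>2. \tag{18}
$$

The margin is several thousand times the last quoted digit, and no extrapolation in size is involved. The bound is also consistent with density matrix renormalization group energies [15]. Since $\mu_c$ cannot decrease with $L$, the gap is $2J_1$ throughout the dimer phase for all $L\ge3$. Given the two tabulated energies, this answers the question of Ref. [4].

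Although (C) holds for all strips, (A) cannot be extended to all of them. Take $L=3$ with open sides and $S$ large. Put spin $2S$ on the middle leg and the integer nearest to $\sqrt2\,S$ on the outer legs. The Néel state of this pattern gives a lower bound on $-E/W$ that tends to $2+\sqrt2$ for long strips as $S\to\infty$. Every uniform pattern has $-E/W\le10/3$, because each bond is at least $-n(n+1)$. For fixed $10/3<\mu<2+\sqrt2$ and large $S$, the ground state of a long strip is therefore neither $\psi_D$ nor any uniform antiferromagnet.

For unequal couplings with $J_3+J_4=2J_2$, Eq. (6) is not available, but the dimer phase is stable. Take $S=1/2$, and let $z$ be the largest coordination number. Each bond of Eq. (2) acquires the term $(J_3-J_4)V$, where

$$
V=\mathbf S'_x\cdot\mathbf S_y-\mathbf S_x\cdot\mathbf S'_y .
$$

This operator has norm one, annihilates two singlets, and connects only one-triplet with two-triplet states of the bond. The Schwarz inequality gives $\pm V\le(n_x+n_y)/\sqrt2$. Hence $H-E_D$ is bounded below by its fully frustrated counterpart at

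$$
J_1'=J_1-z|J_3-J_4|/\sqrt8 .
$$

Whenever $J'_1\ge J_{1c}$, the state $\psi_D$ remains the unique ground state, with a gap at least $\Delta(J_1')$. Conversely, $V$ has zero mean in every fixed pattern, so $\psi_D$ is not the ground state of large systems when $J_1<J_{1c}$. The phase boundary therefore moves upward by at most $z|J_3-J_4|/\sqrt8$.

To summarize, the ground state energy of a Heisenberg antiferromagnet on a regular bipartite graph, divided by $n(n+1)$, does not increase with the integer spin $n$. As a result, periodic fully frustrated net spin models pass directly from the dimer state to the spin-$2S$ antiferromagnet, for every $S$ and in every dimension. Reflection positivity confines the lowest excitations of the dimer phase to a site, a bond or a plaquette, which gives the exact gap up to the transition for every width. The singlet excitation ceases to be lowest at $L=2$ for $S\ge1$ and, given two published cluster energies, at $L=3$ for $S=1/2$.

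---

[1] C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388 (1969).

[2] B. S. Shastry and B. Sutherland, Physica B **108**, 1069 (1981).

[3] M. P. Gelfand, Phys. Rev. B **43**, 8644 (1991); I. Bose and S. Gayen, Phys. Rev. B **48**, 10653 (1993); Y. Xian, Phys. Rev. B **52**, 12485 (1995).

[4] H. Q. Lin and J. L. Shen, arXiv:cond-mat/9805269; J. Phys. Soc. Jpn. **69**, 878 (2000). The table number refers to the arXiv version.

[5] H. Q. Lin, J. L. Shen, and H. Y. Shik, arXiv:cond-mat/0109027.

[6] A. Honecker, F. Mila, and M. Troyer, Eur. Phys. J. B **15**, 227 (2000); A. Honecker *et al.*, Phys. Rev. B **93**, 054408 (2016).

[7] E. Müller-Hartmann, R. R. P. Singh, C. Knetter, and G. S. Uhrig, Phys. Rev. Lett. **84**, 1808 (2000); J. Stapmanns *et al.*, Phys. Rev. Lett. **121**, 127201 (2018).

[8] V. Ravi Chandra and N. Surendran, arXiv:cond-mat/0604258.

[9] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

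[10] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[11] P. Schupp, arXiv:math-ph/0206021; see also J. Wojtkiewicz and R. Skolasiński, arXiv:1410.5322.

[12] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987); D. P. Arovas, A. Auerbach, and F. D. M. Haldane, Phys. Rev. Lett. **60**, 531 (1988).

[13] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978). For the repeated reflection of energy minimizers, see E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[14] E. H. Lieb and D. C. Mattis, J. Math. Phys. **3**, 749 (1962).

[15] F. B. Ramos and J. C. Xavier, arXiv:1311.4531.
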